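\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\mA}{\mathbb A}
\newcommand{\mS}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Stability of combustion waves without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lyng, Raoofi, Texier and Zumbrun showed that an Evans function condition implies nonlinear stability of viscous combustion waves, for strictly parabolic models and perturbations decaying like $|x|^{-3/2}$. We prove that the same condition implies asymptotic orbital stability in $H^1$, with no assumption of integrability or weighted decay, and that it is necessary for the estimate we obtain. The result covers weak and strong detonations and deflagrations of any amplitude, the reacting Navier--Stokes equations with physical viscosity, and viscous shocks. For the strictly parabolic models we also recover the known $L^p$ decay rates, and convergence of the phase, for data in $L^1\cap L^\infty$. Both classes of data are optimal on the Lebesgue scale: for $p>1$ the phase can diverge, and for $p>2$ a spectrally stable wave can be unstable.
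\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much spatial decay a perturbation of a combustion wave must have in order that spectral stability imply nonlinear stability. The main theorem of Lyng, Raoofi, Texier and Zumbrun \cite[Theorem 1.5]{LRTZ} requires a perturbation bounded by a small multiple of $(1+|x|)^{-3/2}$, and strictly parabolic diffusion. We show that (i) square integrability suffices for asymptotic orbital stability, also with physical viscosity; (ii) integrability suffices for their $L^p$ rates and for convergence of the phase; and (iii) neither Lebesgue exponent can be increased.

\subsection{Combustion models}
The systems studied in \cite{LRTZ} are
\begin{equation}\label{model}
u_t+f(u,z)_x=bu_{xx}+qk\phi(u)z,\qquad z_t=dz_{xx}-k\phi(u)z,
\end{equation}
with $u\in\R^n$, $z\in\R^r$, constant positive definite $b,d$, and ignition function $\phi$. The case $n=r=1$ is Majda's model. We work in a larger class. In conservative variables $U=(u,z)\in\R^n\times\R^r$, $r\ge0$, and in the frame of a wave of speed $s$, it reads
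\begin{equation}\label{gen}
U_t+F(U)_x=(B(U)U_x)_x+G(U),\qquad G(U)=(0,-K(U)z),
\end{equation}
with smooth coefficients. The wave is a smooth nonconstant stationary solution $\bar U(x)$ which, with its derivatives, converges exponentially to endstates $U_\pm$.

Let $\E_+=\R^{n+r}$ and $\E_-=\R^n\times\{0\}$, with coordinate projections $\pi_\pm$. These are the variables conserved near $U_\pm$. We assume the following.

\begin{itemize}
\item[(H0)] The last $r$ equations are $z_t-sz_x=(d(U)z_x)_x-K(U)z$. We have $K\equiv0$ near $U_+$, while $z_-=0$ and $\re\sigma(K(U_-))>0$.
\item[(H1)] Write $U=(\tau,w)$, where $\tau$ consists of the first $\ell$ components, $0\le\ell\le n$. Then $F=(-s\tau+Jw,F_2)$ with $J$ constant, and $B=\operatorname{diag}(0,B_2)$ with $\re\sigma(B_2)>0$ on the closure of the profile. If $\ell>0$, then $s\ne0$ and $\re\sigma(JB_2^{-1}\partial_\tau F_2)(U_\pm)>0$.
\item[(H2)] Let $F_\pm(v)=\pi_\pm F(U_\pm+v)$, $v\in\E_\pm$. For $v$ near $0$, $dF_\pm(v)$ is diagonalizable, with real nonzero eigenvalues of constant multiplicity.
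\item[(H3)] $\re\sigma(-i\xi\,dF-\xi^2B+dG)(U_\pm)\le-\theta\xi^2/(1+\xi^2)$ for some $\theta>0$ and all $\xi\in\R$.
\end{itemize}

Section \ref{prelim} checks these hypotheses for the standard models. They place no restriction on the amplitude of the wave or on the signs of the characteristic speeds. As in \cite{LRTZ}, Chapman--Jouguet waves are excluded.

\subsection{Statement of the results}
Let $D$ be the Evans function of the linearized operator $L$, recalled in Section \ref{evans}. The spectral condition of \cite{LRTZ} is
\begin{equation}\tag{D}
\text{the only zero of $D$ in $\{\re\lambda\ge0\}$ is a simple zero at $\lambda=0$.}
\end{equation}
Given a solution $\tilde U$ with data $\bar U+U_0$ and a phase $\delta(t)$, we set
\[
U(x,t)=\tilde U(x+\delta(t),t)-\bar U(x).
\]
Norms without subscript are $L^2(\R)$ norms.

\begin{theo}\label{main}
Assume {\rm(H0)--(H3)}. If {\rm(D)} holds, there are $\eps_0,C>0$ such that, whenever $E_0:=\|U_0\|_{H^1}\le\eps_0$, the solution is global and, for some $\delta\in C^1$,
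\begin{gather}
\sup_{t\ge0}\|U\|_{H^1}^2+\int_0^\infty\big(\|U_x\|^2+\|e^{-|x|}U\|^2+|\dot\delta|^2\big)\,dt\le CE_0^2,\label{est}\\
\|U(t)\|_{H^1}+|\dot\delta(t)|\to0\quad\text{as }t\to\infty.\label{conv}
\end{gather}
Conversely, if \eqref{est} holds with some phase for all sufficiently small $U_0\in H^1$, then {\rm(D)} holds.
\end{theo}

\begin{theo}\label{para}
Consider a wave of \eqref{model} satisfying {\rm(H0)--(H3)} and {\rm(D)}.

{\rm(i)} If $E_0:=\|U_0\|_{L^2\cap L^\infty}$ is small, then for some phase and all $2\le p\le\infty$ we have $\|U(t)\|_{L^p}\le CE_0$ and $\|U(t)\|_{L^p}\to0$.

{\rm(ii)} Suppose also, as in \cite{LRTZ}, that $f_u(U_\pm)$ has simple eigenvalues and $d$ is diagonalizable. If $E_0:=\|U_0\|_{L^1\cap L^\infty}$ is small, then $\delta(t)$ has a finite limit as $t\to\infty$, and
\[
\|U(t)\|_{L^p}\le CE_0(1+t)^{-\frac12(1-\frac1p)},\qquad 1\le p\le\infty .
\]
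\end{theo}

\begin{theo}\label{sharp}
{\rm(i)} A shock of the viscous Burgers equation has perturbations, arbitrarily small in $H^1\cap L^p$ for each $p>1$, for which $\delta(t)\to\infty$.

{\rm(ii)} Any system \eqref{model} with a wave satisfying {\rm(H0)--(H3)} and {\rm(D)} can be enlarged by six components so that these conditions still hold and the following is true. There are perturbations $U_0^\eps$, tending to $0$ in $W^{m,p}$ for every $m$ and every $2<p\le\infty$, and times $T_\eps$, such that
\[
\inf_{\delta\in\R}\|\tilde U^\eps(\cdot+\delta,T_\eps)-\bar U\|_{L^\infty}\to\infty\quad\text{as }\eps\to0 .
\]
\end{theo}

\subsection{Comments}
For \emph{strong detonations} with physical viscosity, Texier and Zumbrun \cite{TZ} proved nonlinear stability under (D) for integrable perturbations. For \emph{weak detonations and deflagrations} we know of no earlier such result with physical viscosity. The weak detonation case is left to future work in \cite{RZ}.

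For \emph{undercompressive shocks}, the $|x|^{-3/2}$ theory is due to Howard and Zumbrun \cite{HZ} and Raoofi and Zumbrun \cite{RZ}. The closest earlier work is that of Yang and Zumbrun \cite{YZ}. They obtain orbital stability with sharp rates for data in $L^1\cap H^4$, or $L^1\cap H^1$ in the strictly parabolic case. They leave open the convergence of the phase, at a rate set by the tail of the data. Theorem \ref{para}(ii) gives convergence for \eqref{model}, without a rate.

To our knowledge, stability under nonintegrable perturbations has not previously been deduced from (D), even for Lax shocks. The method of $a$-contraction treats $H^1$ perturbations of weak shocks; see \cite{KVW,KMV}. Theorem \ref{main} applies whenever (D) is known. Examples are strong detonations with small heat release over a stable shock \cite{LyZ}, and the sufficiently strong ideal-gas shocks for which Humpherys \cite{Hu} has proved (D), in its integrated form.

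We do not recover the rate $t^{-1/2}$ for $\delta-\delta(+\infty)$, or $t^{-1}$ for $\dot\delta$, that \cite{LRTZ} obtains for localized data. No uniform rate of phase convergence is to be expected in $L^1$; see \cite{YZ}. Also, Theorem \ref{sharp}(ii) concerns the general class. We do not decide whether a particular system, such as the Navier--Stokes equations, is stable for some $p>2$.

\subsection{Notes on the proof}
For $H^1$ data, the energy norms do not control the quadratic flux in $L^2_{t,x}$, so it cannot be treated as a perturbation of the linear flow. Two estimates take the place of the usual Duhamel argument.

The first is a resolvent inequality, Proposition \ref{res}. In it, the dangerous part of the forcing appears only through a pairing with the solution. The pairing is independent of $\lambda$ and diagonal in the characteristic families, so the self-interaction of each family cancels in it. Its proof uses conjugation \cite{MZ} and weights of Goodman type \cite{Go}, in the spirit of the degenerate symmetrizers of \cite{GMWZ}. Resolvent methods for nonlinear shock stability go back to \cite{KK}.

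The second estimate bounds products of distinct families in $L^2_{t,x}$. It comes from Glimm's interaction functional \cite{Gl,BB}, applied to energy densities. Ifrim and Tataru \cite{IT} use interaction functionals in this way for dispersive equations.

Derivatives are controlled by a damping estimate of the kind used in \cite{MaZ}. In Theorem \ref{para}(ii), the local bound in \eqref{est} plays the role of the vertical estimate of \cite{YZ}. The instability in Theorem \ref{sharp}(ii) is a three-wave resonance; compare the inviscid example of \cite{JMR}.

\subsection{Plan of the paper}
Sections \ref{prelim} and \ref{evans} treat the endstates and the eigenvalue equation, and Section \ref{resolvent} proves the resolvent inequality. Theorems \ref{main}, \ref{para} and \ref{sharp} are proved in Sections \ref{nonlin}, \ref{L1} and \ref{opt}, respectively.

\section{Preliminaries}\label{prelim}

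\subsection{Majda's model and its vectorial version}
Replacing $u$ by $u+qz$ puts \eqref{model} in the form \eqref{gen}, with $\ell=0$ and $K=k\phi$. The matrix $B$ is block triangular, with diagonal blocks $b,d$. Hypothesis (H0) says that the gas ahead is below ignition and the gas behind is burnt and above ignition.

For Majda's model, where $f_u>0$ and $s>0$, (H3) is automatic and (H2) means $f_u(U_\pm)\ne s$. In the vectorial case, (H2) holds for instance if the eigenvalues of $f_u(U_\pm)$ are real, simple, and different from $0$ and $s$. Condition (H3) is then the dissipativity assumption of \cite{LRTZ} on the fluid block, together with its analogue for the reactive block.

\subsection{Reacting Navier--Stokes equations}
In Lagrangian coordinates these are
\begin{gather*}
\tau_t-v_x=0,\qquad v_t+p_x=(\nu v_x/\tau)_x,\qquad z_t=(dz_x/\tau^2)_x-k\phi(T)z,\\
E_t+(pv)_x=\big(\nu vv_x/\tau+\kappa T_x/\tau+q\cdot dz_x/\tau^2\big)_x .
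\end{gather*}
Here $E=e+v^2/2+q\cdot z$, $T=e/c(z)$ and $p=\Gamma(z)e/\tau$, with $\nu,\kappa,c,\Gamma,\tau,e>0$. The matrices $d,k$ have positive definite symmetric parts. Let $s>0$, and let the endstates be as in (H0).

We take $\ell=1$. In the order $(v,z,E)$, $B_2$ is block triangular with diagonal blocks $\nu/\tau$, $d/\tau^2$, $\kappa/(c\tau)$, and $JB_2^{-1}\partial_\tau F_2=p/\nu>0$. This gives (H1).

In the rest frame the flux Jacobian has rank two, with nonzero eigenvalues $\pm\sqrt{(\Gamma+1)p/\tau}$. So (H2) holds unless $s$ is a sound speed of an endstate. The symbol in (H3) is block triangular. Its fluid block satisfies (H3) by \cite{SK}, and its reactive block by inspection.

\subsection{Characteristic coordinates}
We omit the index $\pm$ when working on one side. By (H0), $A=dF(U_\pm)$ and $B=B(U_\pm)$ preserve $\E_\pm$. Let $a_I$ be the distinct eigenvalues of $A$ on $\E_\pm$, and $P_I$ the eigenprojections. The family $I$ is \emph{outgoing} if $\pm a_I>0$, and \emph{incoming} otherwise.

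Expanding (H3) at $\xi=0$ shows that $B_I=P_IBP_I$ has spectrum in $\{\re\lambda>0\}$ on the range of $P_I$. Choose a real basis of this range in which $B_I$ has positive definite symmetric part, and use the Euclidean norm in this basis. We write $U_I=P_I\pi U$. The coordinates of $\pi U$ are denoted $U_j$, and $a_j$ is the eigenvalue of the $j$th basis vector.

The following fact is due to Boillat \cite{Bo}.

\begin{lem}\label{boillat}
If $a_I$ is a multiple eigenvalue, then $P_I\,d^2F_\pm(0)(v,v')=0$ for $v,v'$ in the range of $P_I$.
\end{lem}

\begin{proof}
By (H2), the eigenvalue and its projection continue smoothly, and $(dF_\pm-a_I)P_I\equiv0$. Differentiating at $0$ gives $P_I\,d^2F_\pm(0)(v,v')=(da_I\cdot v)v'$. The left side is symmetric in $v,v'$. Taking them independent gives $da_I\cdot v=0$.
\end{proof}

Fix $\eta\in(0,1)$ so small that all exponentially decaying quantities below are $O(\rho^2)$, where $\rho(x)=e^{-\eta|x|}$. The \emph{dissipation norms} are
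\[
[U]_0^2=\|w_x\|^2+\|\rho U\|^2+\|z\|_{L^2(\R_-)}^2,\qquad
[U]_1^2=[U]_0^2+\|\tau_x\|^2+\|w_{xx}\|^2 .
\]
Fix a real $\psi\in C_c^\infty$ with $\langle\bar U',\psi\rangle=1$, and put $\Pi V=V-\langle V,\psi\rangle\bar U'$. Finally, fix smooth cutoffs $\chi_\pm$, equal to $0$ for $\pm x\le0$ and to $1$ for $\pm x\ge1$.

\section{The eigenvalue equation and the Evans function}\label{evans}

The linearized operator is
\[
LV=(\bar BV'-\bar AV)'+\bar CV,\qquad \bar AV=dF(\bar U)V-(dB(\bar U)V)\bar U',
\]
with $\bar B=B(\bar U)$ and $\bar C=dG(\bar U)$. It acts in $L^2$, with domain $\{\tau\in H^1,\ w\in H^2\}$.

Introduce the flux $Y=\bar AV-\bar BV'=(Y_1,Y_2)$ and set $W=(Y,w)$. Since $Y_1=-s\tau+Jw$, we have $V=\cU W$ for a constant matrix $\cU$. The equation $(\lambda-L)V=h$ becomes
\[
Y'=(\bar C-\lambda)V+h,\qquad w'=\bar B_2^{-1}(\bar A_{21}\tau+\bar A_{22}w-Y_2),
\]
which we abbreviate as
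\begin{equation}\label{ode}
W'=\mA(x,\lambda)W+(h,0).
\end{equation}

Let $\re\lambda\ge0$ and $\lambda\ne0$. By (H0) and (H3), the limits $\mA_\pm(\lambda)$ have no imaginary eigenvalues. They have equally many stable eigenvalues, as one sees for large real $\lambda$. The Evans function $D(\lambda)$ is the determinant, at $x=0$, of analytic bases of the homogeneous solutions decaying at $+\infty$ and at $-\infty$. If $D(\lambda)=0$, then $\lambda$ is an eigenvalue. Otherwise $\lambda-L$ is invertible, by exponential dichotomy.

\subsection{Normal modes near the origin}
We use the Conjugation Lemma \cite{MZ}; see also \cite[Proposition 5.1]{LRTZ}. It states that, locally in $\lambda$, there are invertible matrices $I+O(\rho^2)$ on $\pm x\ge0$, analytic in $\lambda$, which transform $W'=\mA W$ into $W'=\mA_\pm W$.

\begin{lem}\label{modes}
For small $|\lambda|$ there are matrices $\cP_\pm(x,\lambda)=T_\pm+O(|\lambda|+\rho^2)$ on $\pm x\ge0$, analytic in $\lambda$ and bounded together with their inverses, such that $W=\cP_\pm Z$ turns \eqref{ode} into
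\[
Z'=M_\pm(\lambda)Z+H,\qquad H=\cP_\pm^{-1}(h,0).
\]
Here $T_\pm$ is constant and $M_\pm$ is block diagonal. It has a stable and an unstable \emph{fast} block, with spectra away from the imaginary axis, and one \emph{slow} block $M_I$ for each family. Moreover:

{\rm(a)} $\sgn(a_I)\re M_I(\lambda)\le-c|\lambda|^2$ when $\re\lambda\ge0$.

{\rm(b)} The slow components of $T_\pm^{-1}(Y,w)$ are the $Y_I=P_I\pi Y$. If $Z$ has only slow components, then $T_\pm Z\in\ker\mA_\pm(0)$ and $\cU T_\pm Z=\sum_I Z_I/a_I\in\E_\pm$.
\end{lem}

\begin{proof}
The kernel of $\mA_\pm(0)$ consists of the vectors $(AV,w)$ with $V=(\tau,w)\in\E_\pm$. The map $W\mapsto\pi Y$ is injective on this kernel and vanishes on the range of $\mA_\pm(0)$. So $0$ is a semisimple eigenvalue. By (H3) there is no other imaginary eigenvalue.

For small $\lambda$, we parametrize the corresponding invariant subspace of $\mA_\pm(\lambda)$ by $\pi Y$. On this subspace $V$ and $Y$ take values in $\E_\pm$. Indeed, at $-\infty$ the $z$-equation is closed and has no small spatial eigenvalue, since $K(U_-)$ is invertible.

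Write $V=\cR(\lambda)Y$ on this subspace. Then $Y'=-\lambda\cR Y$, and $Y=AV-BV'$ gives $I=A\cR+\lambda B\cR^2$. Hence $\cR=A^{-1}-\lambda A^{-1}BA^{-2}+O(\lambda^2)$. An analytic change of basis $I+O(\lambda)$ makes $\cR$ block diagonal, and yields
\[
M_I=-\lambda/a_I+\lambda^2B_I/a_I^3+O(\lambda^3).
\]
Since $B_I$ has positive definite symmetric part, $\sgn(a_I)\re M_I\le-c(\re\lambda+|\operatorname{Im}\lambda|^2)$. This gives (a), and (b) holds by construction. Now compose with the conjugating matrices.
\end{proof}

\subsection{Removing the translational zero}
Let $\mS_\pm$ be the sum of the outgoing slow blocks and of the fast block decaying at $\pm\infty$. Near $0$, up to a nonvanishing factor, $D(\lambda)$ is the determinant of
\[
(c_+,c_-)\mapsto\cP_+(0,\lambda)c_+-\cP_-(0,\lambda)c_-\quad\text{on }\mS_+\times\mS_- .
\]
This defines its analytic continuation to the origin.

Let $\bar W$ be the solution at $\lambda=0$ corresponding to $\bar U'$. It decays at both ends. So there are nonzero vectors $\bar Z_\pm$ in the decaying fast blocks such that the solutions
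\[
\Phi_\pm(x,\lambda)=\cP_\pm(x,\lambda)e^{xM_\pm(\lambda)}\bar Z_\pm
\quad\text{satisfy}\quad|\Phi_\pm-\bar W|\le C|\lambda|\rho^2\quad\text{on }\R_\pm .
\]
Choose a complement $\mS_-'$ of $\C\bar Z_-$ in $\mS_-$. On $\mS_+\times\mS_-'\times\C$ define the analytic family
\[
\cM(\lambda)(c_+,c_-,m)=\cP_+(0,\lambda)c_+-\cP_-(0,\lambda)c_-+m\lambda^{-1}(\Phi_+-\Phi_-)(0,\lambda).
\]
By a column operation, $\det\cM$ is a nonvanishing multiple of $D(\lambda)/\lambda$. Thus \emph{the zero of $D$ at the origin is simple if and only if $\cM(0)$ is invertible.}

\section{Resolvent bounds}\label{resolvent}

\subsection{High frequencies}
Put $\Xi=J\bar B_2^{-1}\bar A_{21}$. There are smooth, bounded, uniformly positive symmetric matrices $S_1(x),S_2(x)$, with derivatives $O(\rho^2)$, such that
\begin{equation}\label{sym}
\tfrac s2S_1'+\re(S_1\Xi)\ge c,\qquad\re(S_2\bar B_2)\ge c .
\end{equation}
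For $S_2$ this is Lyapunov's lemma. For $S_1$, that lemma and (H1) give a positive matrix, constant near each infinity, which satisfies \eqref{sym} outside a compact interval. Multiply it by $\exp(s^{-1}\int_0^xg)$, where $g\in C_c^\infty$ is nonnegative and large on that interval.

\begin{lem}\label{HF}
If $\re\lambda\ge0$, $|\lambda|$ is large and $(\lambda-L)V=h$, then $\|V\|+\|w'\|\le C\|h\|$.
\end{lem}

\begin{proof}
Let $X=\|\tau\|+\|h\|$. Test the $w$-equation with $S_2w$, and add a small multiple of the modulus of the imaginary part to the real part. This gives
\[
|\lambda|\|w\|^2+\|w'\|^2\le C(X+\|w\|)(\|w\|+\|w'\|).
\]
For large $|\lambda|$ it follows that $|\lambda|^{1/2}\|w\|+\|w'\|\le CX$. Hence $\|Y_2\|\le CX$ and $\|Y_2'\|\le C|\lambda|^{1/2}X$.

Eliminating $w'$ from $\lambda\tau-s\tau'+Jw'=h_1$ gives
\[
\lambda\tau-s\tau'+\Xi\tau=h_1+J\bar B_2^{-1}(Y_2-\bar A_{22}w).
\]
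Testing with $S_1\tau$, we get
\[
c\|\tau\|^2\le C\|\tau\|(\|h\|+\|w\|)+|\langle\tau,S_1J\bar B_2^{-1}Y_2\rangle| .
\]
In the last term substitute $\tau=\lambda^{-1}(s\tau'-Jw'+h_1)$ and integrate the term with $\tau'$ by parts. The result is at most $C|\lambda|^{-1/2}X^2$. So $\|\tau\|\le C\|h\|$, and the lemma follows.
\end{proof}

\subsection{The resolvent inequality}
For positive constants $\kappa_j^\pm$, define
\[
\cB(U,h)=\sum_\pm\sum_j\kappa_j^\pm\int\chi_\pm^2\,U_j\,\overline{h_j}\,dx,
\]
where the coordinates are those of the side in question.

\begin{prop}\label{res}
Assume {\rm(D)}. There are constants $C$ and $\kappa_j^\pm$ such that, for all $\re\lambda>0$ and $h\in L^2$, the function $U=\Pi(\lambda-L)^{-1}h$ satisfies
\begin{equation}\label{key}
[U]_0^2\le C\|h\|^2+\re\cB(U,h).
\end{equation}
\end{prop}

\begin{proof}
Let $V=(\lambda-L)^{-1}h$. For $|\lambda|\ge r_0>0$, Lemma \ref{HF}, (D) and compactness give $[U]_0+\|U\|\le C\|h\|$. This implies \eqref{key} for any choice of the $\kappa_j^\pm$. So let $|\lambda|$ be small, and write $W=\cP_\pm Z^\pm$ with $Z^\pm\in H^1(\R_\pm)$.

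\emph{Step 1: matching.} Set
\[
\alpha^2=\|h\|^2+\sum_{\pm,\ I\text{ incoming}}|Z_I^\pm(0)|^2 .
\]
Integrating from infinity shows that the growing fast components are $O(\|h\|)$, both at $x=0$ and in $L^2$.

Choose $\beta\in\C$ so that the $\mS_-$-component of $Z^-(0)-\beta\bar Z_-$ lies in $\mS_-'$. Put $\check Z^\pm=Z^\pm-\beta e^{xM_\pm}\bar Z_\pm$. This solves the same equation as $Z^\pm$ and has the same slow components. Let $c_\pm$ be the $\mS_\pm$-component of $\check Z^\pm(0)$. Continuity of $W$ at $0$ gives $\cM(\lambda)(c_+,c_-,\lambda\beta)=O(\alpha)$. By (D),
\begin{equation}\label{match}
|\lambda\beta|+|\check Z^+(0)|+|\check Z^-(0)|\le C\alpha .
\end{equation}
In particular, all fast components of $\check Z^\pm$ are $O(\alpha)$ in $L^2$.

\emph{Step 2: slow modes.} By Lemma \ref{modes}(a),
\[
\tfrac12\sgn(a_I)(|Z_I|^2)'+c|\lambda|^2|Z_I|^2\le\sgn(a_I)\re(H_I\cdot\overline{Z_I}).
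\]
Let $\epsilon_I=1$ for outgoing families and $\epsilon_I=-1$ for incoming ones. The weight $\omega_I=1+\frac12\epsilon_I\rho^2$ satisfies $-\sgn(a_I)\omega_I'=\eta\rho^2$ on $\R_\pm$. Multiplying by $\omega_I$ and integrating gives
\[
-\tfrac12\epsilon_I\omega_I(0)|Z_I(0)|^2+c\|(|\lambda|+\rho)Z_I\|_{L^2(\R_\pm)}^2
\le\sgn(a_I)\re\int_{\R_\pm}\omega_IH_I\cdot\overline{Z_I}.
\]
Sum these inequalities, with weight $k_I=1$ for outgoing families and a large constant weight $k_I$ for incoming ones. By \eqref{match}, the incoming boundary terms absorb the outgoing ones, up to $C\|h\|^2$. With
\[
X^2=\alpha^2+\sum_{\pm,I}\|(|\lambda|+\rho)Z_I\|_{L^2(\R_\pm)}^2,
\]
we obtain
\begin{equation}\label{X}
cX^2\le C\|h\|^2+\sum_{\pm,I}k_I\sgn(a_I)\re\int_{\R_\pm}\omega_IH_I\cdot\overline{Z_I}.
\end{equation}

\emph{Step 3: return to $U$.} On $\R_\pm$ we have
\[
W-\beta\bar W=\cP_\pm\check Z^\pm+\beta(\Phi_\pm-\bar W)=T_\pm Z_{\rm slow}+O_{L^2}(X).
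\]
By Lemma \ref{modes}(b), $V-\beta\bar U'=\sum_IZ_I/a_I+O_{L^2}(X)$. In particular, $\langle V-\beta\bar U',\psi\rangle=O(X)$. Since $U=\Pi(V-\beta\bar U')$,
\begin{equation}\label{UZ}
U=\sum_IZ_I/a_I+O_{L^2}(X)\quad\text{on }\R_\pm .
\end{equation}
The sum lies in $\E_\pm$. So \eqref{UZ} bounds $\|\rho U\|$ and $\|z\|_{L^2(\R_-)}$ by $CX$.

The $w$-rows of \eqref{ode} contain neither $\lambda$ nor $h$. Up to $O(\rho^2)$ they are the rows of $\mA_\pm(0)$, which annihilate $T_\pm Z_{\rm slow}$. Applying them to $W-\beta\bar W$ bounds the derivative of the $w$-component of $U$ in $L^2$ by $CX$. Hence $[U]_0\le CX$.

Finally, $H_I=h_I+O((|\lambda|+\rho^2)|h|)$ by Lemma \ref{modes}(b), and $\omega_I=\chi_\pm^2+O(\rho)$ on $\R_\pm$. Together with \eqref{UZ}, this shows that each term of the sum in \eqref{X} equals
\[
k_I|a_I|\re\int\chi_\pm^2\,h_I\cdot\overline{U_I}+O(X\|h\|).
\]
Young's inequality now gives \eqref{key}.
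\end{proof}

\begin{cor}\label{time}
Assume {\rm(D)}. Let $V\in H^1(0,T;L^2)\cap L^2(0,T;\operatorname{dom}L)$ be a real solution of $V_t-LV=h$, $V(0)=0$. Then, with $C$ independent of $T$,
\[
\int_0^T[\Pi V]_0^2\,dt\le\int_0^T\big(C\|h\|^2+\cB(\Pi V,h)\big)\,dt .
\]
\end{cor}

\begin{proof}
Extend $V$ and $h$ by zero and take Laplace transforms:
\[
(\lambda-L)^{-1}\hat h=\hat V+e^{-\lambda T}(\lambda-L)^{-1}V(T).
\]
For each $\gamma>0$, the resolvent is bounded and analytic on $\re\lambda\ge\gamma$. By the Paley--Wiener theorem, the left side is the transform of a function $V^\flat$ with $e^{-\gamma t}V^\flat\in L^2(\R_+;L^2)$. The last term is the transform of a distribution supported in $[T,\infty)$. So $V^\flat=V$ on $(0,T)$.

Integrate \eqref{key} over $\re\lambda=\gamma$ and apply Plancherel's theorem. This is possible because $\cB$ does not depend on $\lambda$. Discarding $t>T$ on the left gives the stated inequality with the weight $e^{-2\gamma t}$. Let $\gamma\to0$.
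\end{proof}

\section{Nonlinear stability}\label{nonlin}

\subsection{The perturbation equations}
Taylor expansion gives
\begin{equation}\label{pert}
U_t-LU=\dot\delta\,\bar U'+N,\qquad N=\dot\delta\,U_x-Q_x+R .
\end{equation}
Here $Q$ is the nonlinear remainder of the total flux, and $R$ that of the source. The $\tau$-component of $Q$ vanishes. For small $\|U\|_{L^\infty}$, $R$ has only $z$-components, vanishes for large positive $x$, and satisfies $|R|\le C|U|(\rho|U|+1_{x<0}|z|)$. Also
\[
|Q|\le C|U|(|U|+|w_x|),\qquad
|Q_x|\le C|U|(\rho|U|+|U_x|+|w_{xx}|)+C|U_x||w_x| .
\]
Thus $\|Q_x\|+\|R\|\le C\|U\|_{H^1}[U]_1$.

Local existence is standard. With $\delta\equiv0$, the $\tau$-equation is linear. Parabolic maximal regularity and contraction give a unique solution with $U\in C([0,1];H^1)$ and $w\in L^2(0,1;H^2)$, for data small in $H^1$. The solution can be continued as long as it stays close in $H^1$ to a translate of $\bar U$. The same argument defines the linear flow $e^{tL}$. It shows that, on bounded time intervals, the data $\bar U+\eps U_0$ produce the solution $\bar U+\eps e^{tL}U_0+O_{H^1}(\eps^2)$.

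By the implicit function theorem, we choose $\delta\in C^1$ so that $\langle U(t),\psi\rangle=0$. Then $|\delta(0)|+\|U(0)\|_{H^1}\le CE_0$. Pairing \eqref{pert} with $\psi$ and integrating by parts gives the first of the bounds
\begin{equation}\label{basic}
|\dot\delta|\le C\|\rho U\|,\qquad\|N\|\le C\|U\|_{H^1}[U]_1,\qquad\|U_t\|\le C[U]_1 ,
\end{equation}
and the other two follow from it. Define
\[
\zeta^2=\zeta(T)^2=\sup_{[0,T]}\|U\|_{H^1}^2+\int_0^T[U]_1^2\,dt .
\]
We assume that $\zeta$ is small. Constants below are independent of $T$.

\subsection{Balance laws for the characteristic families}
Fix a side and put $v=\chi\pi U$. Let $\cQ(v)=\frac12d^2F_\pm(0)(v,v)$. We claim that
\begin{align}
\chi N_j&=-\partial_x\cQ_j(v)+\partial_xf_j^1+g_j^1,\label{Nj}\\
\partial_tv_j+\partial_x\big(a_jv_j+\cQ_j(v)\big)&=\partial_xf_j+g_j,\label{vj}
\end{align}
with $f=f^0+f^1$, $g=g^0+g^1$, and
\begin{equation}\label{fg}
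\|f^0\|+\|g^0/\rho\|\le C[U]_0,\qquad\|f^1\|+\|g^1/\rho\|\le C\|U\|_{H^1}[U]_1 .
\end{equation}

To see this, note that $U-\pi U$ is $0$ on the right and $(0,z)$ on the left. Note also that $\chi\pi\bar C$ and $\chi\pi R$ are supported in a fixed compact set. We have
\[
\chi\pi(\bar AU-\bar BU_x)=Av+O\big(|w_x|+1_{x<0}|z|+\rho|U|\big),
\]
and the remainder is $-f^0$. Terms containing $\chi'$, $\bar C$ or $\dot\delta\bar U'$ are localized and form $g^0$. Similarly,
\[
\chi\pi Q=\cQ(v)+O\big(|U|^3+|U|(|w_x|+1_{x<0}|z|+\rho|U|)\big).
\]
We put this remainder and $\dot\delta v$ into $f^1$, and the localized nonlinear terms into $g^1$. For the cubic term we use
\begin{equation}\label{GN}
\big\||U|^3\big\|\le\|U\|_{L^\infty}^2\|U\|\le C\|U\|^2\|U_x\| .
\end{equation}
This proves the claim.

Define the interaction density $\cI=\sum_{a_k\ne a_l}|v_kv_l|$. By Lemma \ref{boillat},
\[
\cQ_j=c_jv_j^2+\cQ_j^{\rm t}+\cQ_j^{\rm o}.
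\]
Here $\cQ_j^{\rm t}$ collects the monomials $v_kv_l$ with $a_k\ne a_l$, and $\cQ_j^{\rm o}$ those with $a_k=a_l\ne a_j$. The constant $c_j$ vanishes if $a_j$ is multiple. Therefore
\begin{equation}\label{null}
|\cQ_j^{\rm t}|\le C\cI,\qquad|v_j\,\partial_x\cQ_j^{\rm o}|\le C\cI|v_x| .
\end{equation}

Let $\varphi\in C^2(\R)$ have $\varphi(0)=\varphi'(0)=0$ and $\varphi''$ bounded. Multiplying \eqref{vj} by $\varphi'(v_j)$ gives
\begin{equation}\label{bal}
\partial_t\varphi(v_j)+\partial_x\Psi_j=\mu_j,
\end{equation}
where
\begin{align*}
\Psi_j&=a_j\varphi(v_j)+2c_j\int_0^{v_j}\sigma\varphi'(\sigma)\,d\sigma+\varphi'(v_j)(\cQ_j^{\rm t}-f_j),\\
\mu_j&=\varphi''(v_j)\,\partial_xv_j\,(\cQ_j^{\rm t}-f_j)-\varphi'(v_j)\,\partial_x\cQ_j^{\rm o}+\varphi'(v_j)g_j .
\end{align*}
By \eqref{fg} and \eqref{null}, $|\mu_j|\le C\|\varphi''\|_{L^\infty}\,\mu$, where
\begin{equation}\label{mu}
\mu=|v_x|(\cI+|f|)+|v||g|,\qquad
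\|\mu\|_{L^1}\le C[U]_1\big(\|\cI\|+[U]_0+\|U\|_{H^1}[U]_1\big).
\end{equation}

\begin{lem}[Interaction estimate]\label{inter}
On each side, $\int_0^T\|\cI\|^2\,dt\le C\zeta^4$.
\end{lem}

\begin{proof}
Take $\varphi(\sigma)=\sigma^2$ and set
\[
\mathcal G=\sum_{a_k>a_l}\iint_{x<y}v_k(x)^2v_l(y)^2\,dx\,dy,\qquad0\le\mathcal G\le C\zeta^4 .
\]
By \eqref{bal},
\[
\dot{\mathcal G}=-\sum_{a_k>a_l}\int(\Psi_kv_l^2-v_k^2\Psi_l)\,dx+O(\|v\|^2\|\mu\|_{L^1}).
\]
Since $\Psi_k=a_kv_k^2+\frac43c_kv_k^3+2v_k(\cQ_k^{\rm t}-f_k)$, the integrand equals
\[
(a_k-a_l)v_k^2v_l^2+O\big(|v|\cI^2+|v|^3(\cI+|f|)\big).
\]
Using \eqref{GN} and \eqref{mu}, we get
\[
\dot{\mathcal G}+c\|\cI\|^2\le C\zeta\|\cI\|^2+C\zeta^2[U]_1(\|\cI\|+[U]_1).
\]
For small $\zeta$, absorb the terms containing $\|\cI\|$ and integrate.
\end{proof}

From now on, $\|\cI\|$ denotes the sum of the norms from the two sides.

\subsection{The a priori estimate}

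\begin{lem}\label{low}
Under {\rm(D)}, $\int_0^T[U]_0^2\,dt\le C(E_0^2+E_0\zeta+\zeta^3)$.
\end{lem}

\begin{proof}
Let $U^0(t)=(e^{-t}\tau(0),e^{t(\partial_x^2-1)}w(0))$ and $h^0=(\partial_t-L)U^0$. On $(0,\infty)$,
\[
\|U^0\|_{L^2_tH^1}+\|h^0\|_{L^2_tL^2}+\|h^0\|_{L^1_tL^2}\le CE_0 .
\]
The function $V=U-U^0-(\delta(t)-\delta(0))\bar U'$ vanishes at $t=0$. It solves $V_t-LV=N-h^0$, and $\Pi V=U-\Pi U^0$. Corollary \ref{time} and \eqref{basic} give
\[
\int_0^T[U]_0^2\,dt\le C(E_0^2+E_0\zeta+\zeta^4)+2\int_0^T\cB(U,N)\,dt .
\]
Now use \eqref{Nj}. The self-interaction term disappears, because $\int v_j\,\partial_x(v_j^2)\,dx=0$. What remains is
\[
\cB(U,N)=\sum_{\pm,j}\kappa_j^\pm\int\Big(\partial_xv_j\,(\cQ_j^{\rm t}-f_j^1)-v_j\,\partial_x\cQ_j^{\rm o}+v_jg_j^1\Big)dx .
\]
By \eqref{fg} and \eqref{null}, this is at most $C[U]_1(\|\cI\|+\zeta[U]_1)$. By Lemma \ref{inter}, its time integral is at most $C\zeta^3$.
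\end{proof}

\begin{lem}\label{high}
$\zeta^2\le C\big(E_0^2+\int_0^T[U]_0^2\,dt+\zeta^3\big)$.
\end{lem}

\begin{proof}
Write $\Theta=[U]_1([U]_0+\|\cI\|+\zeta[U]_1)$, and define
\begin{gather*}
\cE_0=\sum_{\pm,j}\|v_j^\pm\|^2+\|\rho U\|^2+\|z\|_{L^2(\R_-)}^2,\\
\cE_1=\tfrac12\langle S_1\tau_x,\tau_x\rangle+\langle S_1\tau_x,J\bar B_2^{-1}w\rangle,\qquad
\cE_2=\langle S_2w_x,w_x\rangle .
\end{gather*}
Then $\cE_0$ is equivalent to $\|U\|^2$. By \eqref{bal}, \eqref{mu} and $\|U_t\|\le C[U]_1$, we have $\dot\cE_0\le C\Theta$.

The equations for $\tau$ and $w$ give
\begin{align*}
\tau_{xt}&=(s+\dot\delta)\tau_{xx}-Jw_{xx}+\dot\delta\,\bar\tau'',\\
w_t&=\bar B_2w_{xx}-\bar A_{21}\tau_x+O_{L^2}([U]_0+\zeta[U]_1).
\end{align*}
The computations with $\tau_{xx}$ below are justified by mollification in $x$. In $\dot\cE_1$, the two terms $\langle S_1\tau_x,Jw_{xx}\rangle$ cancel. Also
\[
\langle S_1\tau_{xt},J\bar B_2^{-1}w\rangle=-\langle\tau_t,(S_1J\bar B_2^{-1}w)_x\rangle=O([U]_1[U]_0).
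\]
Hence, by \eqref{sym},
\[
\dot\cE_1=-\big\langle(\tfrac s2S_1'+S_1\Xi)\tau_x,\tau_x\big\rangle+O(\Theta)\le-c\|\tau_x\|^2+C\Theta .
\]
Likewise,
\[
\dot\cE_2=-2\langle(S_2w_x)_x,w_t\rangle\le-c\|w_{xx}\|^2+C\|\tau_x\|^2+C\Theta .
\]

For $C_0\gg C_1\gg1$, the functional $\cE=C_0\cE_0+C_1\cE_1+\cE_2$ is equivalent to $\|U\|_{H^1}^2$. It satisfies $\dot\cE+c[U]_1^2\le C\Theta$. Integrate, and use Young's inequality and Lemma \ref{inter}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{Stability.} Lemmas \ref{low} and \ref{high} give $\zeta^2\le C(E_0^2+\zeta^3)$ as long as $\zeta$ is small. By continuous induction, the solution is global and $\zeta\le CE_0$. With \eqref{basic}, this proves \eqref{est}.

\emph{Convergence.} Consider
\[
\langle S_1\tau_x,\tau_x\rangle+\cE_2+\|\rho U\|^2+\|z\|_{L^2(\R_-)}^2 .
\]
By the preceding computations, this quantity and its time derivative are both $O([U]_1^2)$, hence integrable. So it tends to zero. Consequently $\dot\delta\to0$, $\|U_x\|\to0$ and $\|U\|_{L^\infty}\to0$.

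It remains to show that $\|v_j(t)\|\to0$. Fix $\varphi\in C_c^\infty(-2,2)$ with $\varphi(\sigma)=\sigma^2$ for $|\sigma|\le1$. Apply \eqref{bal} to $\varphi_\eps(\sigma)=\eps^2\varphi(\sigma/\eps)$. For large $t$ we have $\varphi_\eps(v_j)=v_j^2$. Moreover $\mu_j$ vanishes where $|v_j|>2\eps$, and almost everywhere on $\{v_j=0\}$. Therefore
\[
\limsup_{t\to\infty}\|v_j(t)\|^2\le C\int_{\{|v_j(x,0)|\le2\eps\}}v_j(x,0)^2\,dx+C\iint_{\{0<|v_j|\le2\eps\}}\mu\,dx\,dt .
\]
By \eqref{mu} and Lemma \ref{inter}, $\mu\in L^1(\R\times\R_+)$. So the right side tends to $0$ with $\eps$. This proves \eqref{conv}.

\emph{Necessity of {\rm(D)}.} Apply \eqref{est} to the data $\eps U_0$. On bounded time intervals, the $H^1$ bound forces $\delta=O(\eps)$. Hence $U=\eps e^{tL}U_0+\delta\bar U'+O_{L^2}(\eps^2)$. Applying $\Pi$ and letting $\eps\to0$ gives
\begin{equation}\label{lin}
\int_0^\infty\|e^{-|x|}\Pi e^{tL}U_0\|^2\,dt\le C\|U_0\|_{H^1}^2 .
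\end{equation}
This excludes eigenvalues $\lambda\ne0$ with $\re\lambda\ge0$. Further, suppose $\gamma>0$ and $(\gamma-L)V=h\in H^1$. Integrating $\partial_t(e^{-\gamma t}e^{tL}V)=-e^{-\gamma t}e^{tL}h$ and using \eqref{lin}, we obtain
\begin{equation}\label{half}
\|e^{-|x|}\Pi V\|\le C\gamma^{-1/2}\|h\|_{H^1}.
\end{equation}

Suppose that $\cM(0)(c_+,c_-,m)=0$. For small $\lambda=\gamma>0$, the functions
\[
\cP_\pm e^{xM_\pm}c_\pm+m\gamma^{-1}\Phi_\pm\quad\text{on }\R_\pm
\]
are decaying homogeneous solutions, with a jump $O(\gamma)$ at $x=0$. Let $W^*$ be the homogeneous solution whose value at $0$ is this jump. On $x>0$, subtract $W^*$ times a compactly supported cutoff equal to $1$ near $0$, and then apply $\cU$. We obtain $V^\gamma\in\operatorname{dom}L$ with $\|(\gamma-L)V^\gamma\|_{H^1}=O(\gamma)$.

As $\gamma\to0$, $V^\gamma-m\gamma^{-1}\bar U'$ converges locally uniformly to a function $V^0$ with $LV^0=m\bar U'$. By \eqref{half}, $\Pi V^0=0$. So $V^0$ is a multiple of $\bar U'$, and $m=0$. Then $c_-\in\C\bar Z_-\cap\mS_-'=\{0\}$, whence $V^0=0$ and $c_+=0$. Thus $\cM(0)$ is invertible, and (D) holds. \qed

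\section{Strictly parabolic models and integrable data}\label{L1}

System \eqref{model} is semilinear. By the smoothing of the heat kernel, a perturbation of small size $E_0$ in $L^2\cap L^\infty$ remains $O(E_0)$ in that space for $t\le1$, and is $O(E_0)$ in $H^1$ at $t=1$. So Theorem \ref{para}(i) follows from Theorem \ref{main}. The $L^1$ norm is propagated as well. For part (ii) we may therefore assume that $\|U_0\|_{L^1\cap H^1}\le CE_0$.

\subsection{Green function bounds}
We use the following consequence of \cite[Propositions 7.1 and 7.3, and the proof of Lemma 8.6]{LRTZ}, written in conservative variables. The Green function of $\partial_t-L$ has the form $\bar U'(x)e(y,t)+\tilde G(x,t;y)$. Let $\iota:z\mapsto(0,z)$. For $y\ne0$,
\begin{equation}\label{green}
|\tilde G|\le C\mathcal K,\qquad
|\tilde G_y|+e^{-\eta\max(y,0)}|\tilde G\iota|\le C\big(t^{-1/2}+\rho(y)^2\big)\mathcal K,
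\end{equation}
where
\[
\mathcal K(x,t;y)=e^{-\eta(|x-y|+t)}+\sum_{(a,\beta)}t^{-1/2}e^{-(x-\beta y-at)^2/Mt}.
\]
The sum is over finitely many pairs with $\beta\ne0$.

The function $e$ is bounded and converges pointwise as $t\to\infty$. It satisfies $e^{-\eta'\max(y,0)}|e\iota|\le C\rho^2$ with $\eta'=2\eta$. Its derivative $e_y$ is the sum of two terms. The first is $O(\rho^2)$ and converges pointwise as $t\to\infty$. The second is bounded by a finite sum of Gaussians $Ct^{-1/2}e^{-(y-at)^2/Mt}$ with $a\ne0$.

\subsection{Proof of Theorem \ref{para}(ii)}
Keep the phase of Section \ref{nonlin}, and put $\mathsf n=|U|^2+|\dot\delta||U|$. Here $Q$ and $R$ are $O(|U|^2)$, and $R$ vanishes for large positive $x$. By \eqref{basic} and $\zeta\le CE_0$,
\begin{equation}\label{n}
\mathsf n\le C\|U\|_{L^\infty}|U|,\qquad
\int_0^\infty\!\!\int\rho^2\mathsf n\,dy\,dt\le CE_0^2 .
\end{equation}
Applying $\Pi$ to Duhamel's formula for \eqref{pert}, and pairing that formula with $\psi$, gives $U=\Pi\check U$ and
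\begin{align}
\check U(t)&=\int\tilde G\,U(y,0)\,dy+\int_0^t\!\!\int\big(\tilde G_y(Q-\dot\delta U)+\tilde GR\big)\,dy\,dt',\label{du}\\
\delta(0)-\delta(t)&=\langle\check U,\psi\rangle+\int e\,U(y,0)\,dy+\int_0^t\!\!\int\big(e_y(Q-\dot\delta U)+eR\big)\,dy\,dt'.\label{dd}
\end{align}
In the double integrals, the kernels are evaluated at time $t-t'$.

\emph{Decay.} The kernel $\mathcal K$ is uniformly bounded on $L^1$ and on $L^\infty$. It maps $L^1$ to $L^\infty$ with norm $Ct^{-1/2}$. Let
\[
\omega(t)=\sup_{t'\le t}\big(\|U(t')\|_{L^1}+(1+t')^{1/2}\|U(t')\|_{L^\infty}\big),
\]
which is finite and continuous by the local theory. By \eqref{green}--\eqref{du},
\[
\|\check U(t)\|_{L^1}\le CE_0+C\omega^2\int_0^t(t-t')^{-1/2}(1+t')^{-1/2}\,dt'\le C(E_0+\omega^2).
\]
For $t\ge1$, splitting the time integral at $t/2$ gives
\[
\|\check U(t)\|_{L^\infty}\le CE_0t^{-1/2}+C\omega^2\int_0^{t/2}\frac{dt'}{t(1+t')^{1/2}}+C\omega^2\int_{t/2}^t\frac{dt'}{t(t-t')^{1/2}}
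\le C(E_0+\omega^2)t^{-1/2}.
\]
In both bounds, the second estimate in \eqref{n} controls the term $\rho^2\mathcal K$; in the $L^\infty$ bound it is used on $[0,t/2]$. For $t\le1$ we already have $\|U\|_{L^\infty}\le CE_0$.

Thus $\omega\le C(E_0+\omega^2)$, and so $\omega\le CE_0$. Interpolation gives the stated rates.

\emph{No mass remains along noncharacteristic rays.} Let $\mathcal A$ be the finite set of speeds $a$ occurring in $\mathcal K$. Define
\[
m=\sup_{c\notin\mathcal A,\ \Lambda>0}\ \limsup_{t\to\infty}\int e^{-(x-ct)^2/\Lambda t}|U(x,t)|\,dx\le CE_0 .
\]
We claim that $m=0$. Since $\|U-\check U\|_{L^1}\to0$, we may estimate $\check U$ by \eqref{du}. The exponentially damped part of $\mathcal K$ contributes $o(1)$. For each Gaussian in $\mathcal K$,
\begin{equation}\label{gauss}
\int e^{-\frac{(x-ct)^2}{\Lambda t}}(t-t')^{-1/2}e^{-\frac{(x-\beta y-a(t-t'))^2}{M(t-t')}}dx
\le\sqrt{\pi M}\,e^{-\frac{(\beta y+a(t-t')-ct)^2}{(\Lambda+M)t}} .
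\end{equation}
For fixed $(y,t')$ the right side tends to $0$, because $c\ne a$. By dominated convergence and \eqref{n}, the initial data and the terms carrying $\rho^2$ also contribute $o(1)$.

In the remaining term put $t'=\sigma t$. The right side of \eqref{gauss} then becomes $\sqrt{\pi M}\,e^{-(y-c't')^2/\Lambda't'}$, where
\[
c'=\frac a\beta+\frac{c-a}{\beta\sigma},\qquad\Lambda'=\frac{\Lambda+M}{\beta^2\sigma}.
\]
Since $c\ne a$, we have $c'\notin\mathcal A$ for all but finitely many $\sigma$. Using $\mathsf n\le CE_0(t')^{-1/2}|U|$ and Fatou's lemma, we obtain
\[
m\le CE_0\,m\int_0^1\sigma^{-1/2}(1-\sigma)^{-1/2}\,d\sigma .
\]
For small $E_0$, this forces $m=0$.

\emph{The phase.} In \eqref{dd}, $\langle\check U,\psi\rangle\to0$. The term containing the data converges by dominated convergence. By \eqref{n}, so do all terms whose kernel is $O(\rho^2)$. Each Gaussian in $e_y$ contributes at most
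\[
CE_0\int_0^1\sigma^{-1/2}(1-\sigma)^{-1/2}\int e^{-(y-a(1-\sigma)t)^2/Mt}|U(y,\sigma t)|\,dy\,d\sigma .
\]
The speed $a(1-\sigma)/\sigma$ lies outside $\mathcal A$ for all but finitely many $\sigma$. Since $m=0$, this expression tends to zero. Hence $\delta(t)$ converges. \qed

\section{Optimality}\label{opt}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(i)}]
Let $\bar u$ be a Burgers profile, decreasing from $u_-$ to $u_+$. Take the data $\bar u+\eps g$ with $g=(1+x^2)^{-1/2}$.

For any $g_0\in C_c^\infty$ with $0\le g_0\le g$, the solution lies above the one with data $\bar u+\eps g_0$. By \cite{IO}, the latter converges uniformly to $\bar u(\cdot-\delta_0)$, where $\delta_0=\eps\int g_0/(u_--u_+)$. So any phase for which $\|U\|_{L^\infty}\to0$ satisfies $\liminf\delta(t)\ge\delta_0$. Since $g\notin L^1$, $\delta_0$ can be taken arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(ii)}]
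Adjoin three complex unknowns $(\varpi,\alpha,\beta)$. They vanish on the wave and are decoupled from the original variables. In a frame moving with speed $c$ relative to the wave, they solve
\begin{equation}\label{three}
\varpi_t=\varpi_{xx},\qquad
\alpha_t+(\alpha+\varpi\beta)_x=\alpha_{xx},\qquad
\beta_t+(-\beta+\overline\varpi\alpha)_x=\beta_{xx}.
\end{equation}
The new characteristic speeds are $c$ and $c\pm\sqrt{1+|\varpi|^2}$, each double and semisimple. So (H0)--(H3) persist for large $c$.

The linearization adds only scalar operators $\partial_x^2-a\partial_x$ with $a\ne0$. Their Evans functions $\sqrt{a^2+4\lambda}$ do not vanish for $\re\lambda\ge0$. So (D) persists too. Solutions of \eqref{three} with bounded data are global, since the equations are linear once $\varpi$ is known.

System \eqref{three} has the exact solution
\[
\varpi^*=\eps e^{2i\xi x-4\xi^2t},\qquad\alpha^*=a(t)e^{i\xi x},\qquad\beta^*=ia(t)e^{-i\xi x},
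\]
where
\[
\dot a=\big(-i\xi-\xi^2+\eps\xi e^{-4\xi^2t}\big)a,\qquad a(0)=\eps .
\]
Choose $\xi=\eps/(10\log(1/\eps))$ and $T=\xi^{-2}$. Then
\[
|a(T)|=\eps\exp\Big(\frac{\eps(1-e^{-4})}{4\xi}-1\Big)\ge\eps\exp\Big(\frac\eps{5\xi}-1\Big)=\frac1{e\eps}.
\]

Multiply the initial values by $\chi(x/\Lambda)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ on $[-1,1]$. Let $(\varpi,\alpha,\beta)$ be the resulting solution. In the norm $\|e^{-|x|}\cdot\|_{L^\infty}$, the heat semigroup is bounded by $Ce^{Ct}$ and its $x$-derivative by $Ct^{-1/2}e^{Ct}$. So $\varpi-\varpi^*$ has norm at most $Ce^{Ct-\Lambda}$.

Next, $|\varpi|\le1$ and $|a(t)|\le e^t$. The difference $Y=(\alpha-\alpha^*,\beta-\beta^*)$ therefore solves
\[
Y_t-Y_{xx}=\partial_x\,O\big(|Y|+e^t|\varpi-\varpi^*|\big).
\]
The singular Gronwall inequality gives $\|e^{-|x|}Y(t)\|_{L^\infty}\le Ce^{Ct-\Lambda}$, with an absolute constant $C$.

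Taking $\Lambda=2CT$, we get $|\alpha(0,T)|\ge1/(e\eps)-1$ for small $\eps$. Every translate of the wave has $\alpha=0$, so the distance to the orbit tends to infinity. On the other hand, the $W^{m,p}$ norm of the perturbation is at most
\[
C_m\,\eps\,\Lambda^{1/p}\le C_m'\,\eps^{1-2/p}\big(\log(1/\eps)\big)^{2/p},
\]
which tends to zero for every $p>2$.
\end{proof}

\end{document}
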